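# Dirichlet problems for maximal monotone systems in arbitrary perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limits of Dirichlet problems in perforated domains for elliptic systems governed by maximal monotone graphs with growth of order $m$, $1<m<\infty$. The holes are arbitrary, the operators may vary with the domain, and neither strict monotonicity nor continuity is required. Along a subsequence, the limit problem contains an additional term $b(x,u)\mu$, where the measure $\mu$ depends only on the holes and $b$ is a maximal monotone graph. We compute this term by differentiating nonlinear capacities. We also show that every such graph occurs, even for a fixed single-valued operator.

## Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded open set and let $\Omega_s$, $s=1,2,\dots$, be open subsets of $\Omega$. For functions $u:\Omega\to\mathbb R^N$ we consider the problems
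$$-\operatorname{div}a_s(x,Du)\ni f\quad\text{in }\Omega_s,\tag{0.1}$$
$$u=g\quad\text{on }\overline\Omega\setminus\Omega_s,\tag{0.2}$$
and we look for the problem solved by the weak limits of their solutions.

For arbitrary $\Omega_s$ the answer is known for convex homogeneous minimum problems [10]. It is also known for single-valued operators satisfying a Hölder or Lipschitz condition and a strong monotonicity inequality, which for $m\ge2$ reads
$$(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')\ge\nu|\xi-\xi'|^m .\tag{0.3}$$
See Dal Maso and Murat [12] for homogeneous operators, Casado-Díaz [5] for general equations, Casado-Díaz and Garroni [6] for systems, and Calvo-Jurado and Casado-Díaz [4] for varying operators (also [13] in the linear case). The relation with nonlinear capacities is studied in [11].

Dal Maso and Skrypnik [14] replaced (0.3) by
$$(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')\ge0,\tag{0.4}$$
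for one fixed scalar operator, locally Lipschitz in $\xi$, with $2\le m<n$. They need two hypotheses on the holes. The capacity of the holes in a cube must be bounded by a multiple of its volume (Condition B), and the nonlinear capacities must have a continuous limit density $c(x,q)$, attained uniformly (Condition C). Multivalued operators were treated without holes by Chiadò Piat, Dal Maso and Defranceschi [7], and for periodic holes by Damlamian and Meunier [15].

Here we assume only maximal monotonicity and growth conditions, and obtain three results.

1. For all $n$, $N$, $m$ and all sequences $\Omega_s$, $a_s$, a subsequence converges to a problem $-\operatorname{div}a(x,Du)+b(x,u-g)\mu\ni f$ with $b$ maximal monotone. This class of problems is compact (Theorem 1.2).
2. Under a normalization implied by the hypotheses of [14], the graph $b$ is the derivative of the nonlinear capacities of the holes (Theorem 1.3). The main theorem of [14] follows (Corollary 1.4).
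3. Every graph $b$ with the natural growth occurs (Theorem 1.5). In particular $c(x,q)$ can have jumps when all hypotheses of [14] other than Condition C hold.

The main tool is the Convergence Theorem (Theorem 1.1), a linear statement in which the operators do not appear. It splits the limit of the product of a flux and a gradient into an equi-integrable part and a concentrating part. Monotonicity passes to each part separately: the first gives $a$, and the second gives $b$.

Several ideas come from earlier work. The test functions $w_s$ are those of [12]. Comparing a solution with a fixed family of solutions is Tartar's method, used in this setting in [4–6]. The proof of Theorem 1.1(a) is related to the truncation argument of [1] and to the div-curl lemma of [9]. Differentiation of capacities with respect to a measure goes back to [3].

## 1. Statement of the results

Fix $n,N\ge1$ and $1<m<\infty$, and put $m'=m/(m-1)$ and $V=W_0^{1,m}(\Omega;\mathbb R^N)$. Vectors and matrices carry the Euclidean scalar product, and $J(t)=|t|^{m-2}t$. Sobolev functions are identified with their precise representatives, and "q.e." refers to the $m$-capacity (see [17]). Fix $\nu_1,\nu_2>0$ and a nonnegative $h\in L^1(\Omega)$. All operators satisfy the following conditions.

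**Condition A.1.** *For a.e. $x$, $a(x,\cdot)$ is a maximal monotone graph in $\mathbb R^{N\times n}$, and $\{(x,\xi,\sigma):\sigma\in a(x,\xi)\}$ is a Borel set.*

**Condition A.2.** *For a.e. $x$ and all $\sigma\in a(x,\xi)$,*
$$\sigma\cdot\xi\ge\nu_1|\xi|^m+\nu_2|\sigma|^{m'}-h(x).\tag{1.1}$$

It follows that $|\sigma|^{m'}\le C(|\xi|^m+h)$ and that every $a(x,\xi)$ is nonempty, compact and convex.

Let $\mathcal M_0$ be the class of Borel measures $\mu$ on $\Omega$, with values in $[0,\infty]$, which vanish on sets of capacity zero and are outer regular with respect to quasi open sets. Let $X=V\cap L^m(\mu)$, with norm $(\int|Dz|^mdx+\int|z|^md\mu)^{1/m}$. In the scalar case consider the problem
$$y\in X,\qquad\int J(Dy)\cdot Dz\,dx+\int J(y)z\,d\mu=\langle f,z\rangle\quad\forall z\in X .\tag{1.2}$$
A sequence $\mu_s$ *$\gamma$-converges* to $\mu$ if the solutions of (1.2) converge weakly in $W_0^{1,m}(\Omega)$ for every $f\in W^{-1,m'}(\Omega)$. Let $w$ be the solution for $f=1$, and set
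$$G=\{w>0\},\qquad\hat\mu=\mu|_G,\qquad\omega=w^m\mu .$$
The measure $\omega$ is finite and $\hat\mu$ is $\sigma$-finite. Every $z\in X$ vanishes q.e. outside $G$ (Theorem 2.3). The objects associated with $\mu_s$ are written $X_s,w_s,\hat\mu_s$.

A *$\mu$-graph* is a family $b(x,\cdot)$ of graphs in $\mathbb R^N$ satisfying A.1 and A.2 for $\hat\mu$-a.e. $x$, with $h=0$. Given $f\in V'$ and $g\in W^{1,m}(\Omega;\mathbb R^N)$, a *solution of $P(a,b,\mu)$* is a triple $(u,\sigma,\beta)$ such that
$$u-g\in X,\qquad\sigma\in a(x,Du)\ \text{ a.e.},\qquad\beta\in b(x,u-g)\ \ \hat\mu\text{-a.e.},\tag{1.3}$$
$$\int\sigma\cdot Dz\,dx+\int\beta\cdot z\,d\hat\mu=\langle f,z\rangle\qquad\forall z\in X.\tag{1.4}$$
The values of $\sigma$ outside $G$ play no role in (1.4).

The measure *associated with $\Omega_s$* is given by $\mu_s(E)=0$ if $E\setminus\Omega_s$ has capacity zero, and $\mu_s(E)=\infty$ otherwise. For this measure $X_s=W_0^{1,m}(\Omega_s;\mathbb R^N)$ and $\hat\mu_s=0$, so (1.3), (1.4) is problem (0.1), (0.2).

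Next we describe the splitting mentioned in the Introduction. Let $\phi_s$ be bounded in $L^1(\Omega)$ and let $\kappa_s$ be signed measures, locally uniformly bounded in an open set $U\subset\Omega$. By the biting lemma, along a subsequence there are sets $E_s$ with $|E_s|\to0$ such that $\phi_s1_{\Omega\setminus E_s}$ converges weakly in $L^1$ and $\phi_s1_{E_s}dx+\kappa_s$ converges weakly\* in $U$. We call the first limit the *regular limit* of $\phi_s$, and the second the *defect* of $\phi_sdx+\kappa_s$.

Neither limit changes if the $E_s$ are enlarged to other sets of vanishing measure. Hence both are independent of $E_s$ and linear. The defect is nonnegative if $\kappa_s\ge0$ and $\phi_s$ is bounded below by an equi-integrable sequence. Statements about these limits refer to any subsequence along which they exist.

We call $(\sigma_s,\beta_s)$ a *sequence of fluxes* if $\sigma_s\rightharpoonup\sigma$ in $L^{m'}(\Omega)$, the norms $\|\beta_s\|_{L^{m'}(\hat\mu_s)}$ are bounded, and
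$$\int\sigma_s\cdot Dz\,dx+\int\beta_s\cdot z\,d\hat\mu_s=\langle f_s,z\rangle\qquad\forall z\in X_s,\tag{1.5}$$
where $f_s\to f$ strongly in $V'$. A sequence $z_s$ is *admissible in $U$* if $\varphi z_s$ is bounded in $X_s$ for every $\varphi\in C_0^\infty(U)$.

**Theorem 1.1 (Convergence Theorem).** *Let $\mu_s$ $\gamma$-converge to $\mu$ and let $(\sigma_s,\beta_s)$ be a sequence of fluxes. There is a unique $\beta\in L^{m'}(\hat\mu)$ satisfying (1.4). Moreover, if $z_s\rightharpoonup z$ in $W^{1,m}(\Omega;\mathbb R^N)$, then:*

*(a) the regular limit of $\sigma_s\cdot Dz_s$ equals $\sigma\cdot Dz$ a.e. in $G$;*

*(b) if $z_s$ is admissible in $U$, the defect of $\sigma_s\cdot Dz_s\,dx+\beta_s\cdot z_s\,\hat\mu_s$ equals $\beta\cdot z\,\hat\mu$ on $U\cap G$.*

Following [7], we say that $a_s$ *G-converges* to $a$ if the following holds along every subsequence: whenever $v_s\rightharpoonup v$ in $V$, $\tau_s\rightharpoonup\tau$ in $L^{m'}$, $\tau_s\in a_s(x,Dv_s)$, and $\operatorname{div}\tau_s$ converges strongly in $V'$, we have $\tau\in a(x,Dv)$ a.e. A constant sequence G-converges to itself (Lemma 4.1).

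We say that *$P(a_s,b_s,\mu_s)$ converges to $P(a,b,\mu)$* if $\mu_s$ $\gamma$-converges to $\mu$, $a_s$ G-converges to $a$, and the following holds along every subsequence.

> Let $(u_s,\sigma_s,\beta_s)$ be solutions with data $f_s\to f$ in $V'$ and $g_s\to g$ in $W^{1,m}$, and suppose $u_s\rightharpoonup u$ and $\sigma_s\rightharpoonup\sigma$. Then, after $\sigma$ is redefined outside $G$, there is $\beta$ such that $(u,\sigma,\beta)$ solves $P(a,b,\mu)$ with data $f,g$.

Solutions exist and are bounded (Lemma 2.2), so weak limits always exist along subsequences. The main result is the following.

**Theorem 1.2.** *Let $a_s$ satisfy A.1 and A.2, let $\mu_s\in\mathcal M_0$, and let $b_s$ be $\mu_s$-graphs.*

*(i) A subsequence of $P(a_s,b_s,\mu_s)$ converges to a problem $P(a,b,\mu)$, where $a$ and the $\mu$-graph $b$ satisfy A.1 and A.2 with the same $\nu_1,\nu_2$ (and the same $h$ for $a$). The graphs $a$ and $b$ are uniquely determined by this subsequence.*

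*(ii) If $P(a_s,b_s,\mu_s)$ converges to $P(a,b,\mu)$, then every solution $u$ of the limit problem with data $f,g$ is the weak limit of solutions $u_s$ with data $f_s,g$, where $f_s-f\to0$ in $L^{m'}(\Omega)$.*

In the rest of this section $\mu_s$ is associated with $\Omega_s$, and $P_s$ denotes problem (0.1), (0.2). To define capacities we use a normalization.

**Condition A.3.** *The operators $a_s$ satisfy A.1 and A.2 on a bounded open set $\Omega_0\supset\Omega$, with $h$ constant, and $\sigma\cdot\xi\ge\nu_0|\xi|^m$ for $\sigma\in a_s(x,\xi)$, with $\nu_0>0$.*

Let $F\subset\Omega$ be compact and $q\in\mathbb R^N$. A *potential* is a pair $(v,\sigma)$ with $v\in W_0^{1,m}(\Omega_0;\mathbb R^N)$, $v=q$ q.e. on $F$, $\sigma\in a_s(x,Dv)$, and $\operatorname{div}\sigma=0$ in $\Omega_0\setminus F$. Its *total flux* is $\int_{\Omega_0}\sigma D\phi\,dx\in\mathbb R^N$, where $\phi\in W_0^{1,m}(\Omega_0)$ is any scalar function equal to $1$ q.e. on $F$. Let $\mathcal C_s(F,q)$ be the set of all total fluxes. For $N=1$ it contains the capacity $q^{-1}\int_{\Omega_0}\sigma\cdot Dv\,dx$ used in [14, Section 5].

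Let $K(x,r)$ be the closed cube with centre $x$ and side $2r$. Let $\lambda$ be a nonatomic Radon measure on $\Omega$, vanishing on sets of capacity zero, with $\hat\mu=\rho\lambda$ for some density $\rho$. One can always take $\lambda=dx+\omega$. Indeed, for $m\le n$ points have capacity zero. For $m>n$ we have $w_s\to w$ uniformly, so $-\operatorname{div}J(Dw)=1$ in $G$ and $\omega=0$.

For a family $c(x,q)$ of subsets of $\mathbb R^N$ consider the relation
$$\lim_{r\to0}\ \limsup_{s\to\infty}\ \operatorname{dist}\Big(\frac{C_s(r)}{\lambda(K(x,r))},\,c(x,q)\Big)=0,\qquad C_s(r)\in\mathcal C_s\big(K(x,r)\setminus\Omega_s,q\big).\tag{1.6}$$
Here $r$ avoids the at most countably many radii with $\lambda(\partial K(x,r))>0$.

**Theorem 1.3.** *Assume A.1–A.3. Let $\mu_s$ $\gamma$-converge to $\mu$, let $a_s$ G-converge to $a$, let $b$ be a $\mu$-graph, and set $c(x,q)=-\rho(x)b(x,-q)$, with $c=\{0\}$ where $\rho=0$. The following are equivalent:*

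*(i) $P_s$ converges to $P(a,b,\mu)$;*

*(ii) for $\lambda$-a.e. $x\in G$, (1.6) holds for every $q$ and every choice of $C_s(r)$;*

*(iii) for $\lambda$-a.e. $x\in G$, (1.6) holds for a dense set of $q$ and some choice of $C_s(r)$.*

For $m<n$ let $C_m$ be the $m$-capacity relative to $\mathbb R^n$. Condition B of [14] requires $A>0$ and positive numbers $r_s\to0$ such that
$$C_m(K(x,r)\setminus\Omega_s)\le Ar^n\quad\text{whenever } r\ge r_s\text{ and }K(x,r+r_s)\subset\Omega.\tag{1.7}$$

**Corollary 1.4.** *Let $1<m<n$. Assume A.1–A.3 and (1.7), and let $a_s$ G-converge to $a$. For a.e. $x$, let $c(x,\cdot)$ be a continuous function or a maximal monotone graph, and let (1.6) hold with $\lambda=dx$ for a dense set of $q$ and some choice of $C_s(r)$. Then every weak limit $u$ of solutions of (0.1), (0.2) satisfies*
$$-\operatorname{div}a(x,Du)-c(x,g-u)\ni f\ \text{ in }\Omega,\qquad u-g\in V .$$

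The hypotheses of [14] imply A.1–A.3, so this contains [14, Theorem 1.2]. The last theorem shows that the description of $b$ in Theorem 1.2 cannot be sharpened.

**Theorem 1.5.** *Let the measures associated with $\Omega_s$ $\gamma$-converge to $\mu$. Let $b$ be any $\mu$-graph and let $\varepsilon>0$. There are a subsequence and a single-valued monotone Carathéodory function $a(x,\xi)$, independent of $s$, such that:*

*(i) $a$ satisfies (1.1) with $h=0$ and with constants depending only on $m,\nu_1,\nu_2$;*

*(ii) $a(x,\xi)=J(\xi)$ for $x$ outside a set of measure less than $\varepsilon$;*

*(iii) problems (0.1), (0.2) with $a_s=a$ converge to $P(a,b,\mu)$.*

*If $m=2$ and $n\ge2$, then $a$ can be taken Lipschitz in $\xi$, uniformly in $x$. If the operators may depend on $s$, the limit can be $P(a^0,b,\mu)$ for any $a^0$ satisfying A.1 and A.2.*

The constants in (i) may be smaller than $\nu_1,\nu_2$, and we do not claim the Lipschitz property for $m\ne2$.

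**Remark 1.6.** Let $N=1$, $m=2$, $n\ge3$. Remove from $\Omega$ the closed balls of radius $s^{-n/(n-2)}$ centred on $s^{-1}\mathbb Z^n$. Then (1.7) holds, and $\mu$ is a positive multiple of Lebesgue measure [8]. Let $b(t)=t$ for $t<1$, $b(1)=[1,2]$, and $b(t)=2t$ for $t>1$. The Lipschitz operator and the subsequence given by Theorem 1.5 satisfy Conditions A.1, A.2 and B of [14]. By Theorem 1.3, $c(x,\cdot)$ jumps at $q=-1$ for a.e. $x$. Hence no further subsequence satisfies Condition C of [14].

## 2. Preliminary results on monotone graphs and capacitary measures

The letter $C$ denotes constants independent of $s$. When a conclusion concerns only limits, we pass to subsequences without comment.

**Lemma 2.1.** *Let $S\subset\mathbb R^d\times\mathbb R^d$ be monotone and locally bounded, with dense domain. Then*
$$S^\#=\{(t,\tau):(\tau-\tau')\cdot(t-t')\ge0\ \text{ for all }(t',\tau')\in S\}$$
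*is the only maximal monotone graph containing $S$. If $S$ satisfies (1.1) with a constant $h$, so does $S^\#$.*

**Proof.** The sets $L(t)=\{\tau:(t,\tau)\in\overline S\}$ are nonempty and compact. Let $(t,\tau)\in S^\#$ and $e\in\mathbb R^d$. Choose $(t_k,\tau_k)\in S$ with $k(t_k-t)\to e$. A cluster point $\tau'\in L(t)$ of $\tau_k$ satisfies $\tau'\cdot e\ge\tau\cdot e$. By separation, $\tau$ belongs to the convex hull of $L(t)$.

Monotonicity and (1.1) pass from $\overline S$ to these convex hulls, so $S^\#$ has both properties. Finally, every monotone set containing $S$ lies in $S^\#$. ∎

By the measurable selection theorem, a $\mu$-graph has bounded Borel selections $\tau_t(x)\in b(x,t)$, $t\in\mathbb Q^N$. Lemma 2.1 gives
$$\beta\in b(x,u)\iff(\beta-\tau_t(x))\cdot(u-t)\ge0\quad\forall t\in\mathbb Q^N.\tag{2.1}$$
The same holds for $a$, with selections in $L^{m'}$.

**Lemma 2.2.** *Problem $P(a,b,\mu)$ has a solution, also when $f$ is replaced by $f-kJ(u-y)$ with $k\ge0$ and $y\in L^m(\Omega;\mathbb R^N)$. The norms of $u-g$ in $X$, of $\sigma$ in $L^{m'}$, and of $\beta$ in $L^{m'}(\hat\mu)$ are bounded in terms of $\Omega,m,\nu_1,\nu_2,k$ and the norms of $h,f,g,y$.*

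**Proof.** The bounds follow from (1.1) by testing with $u-g$.

Associate with $u-g\in X$ the set of functionals given by the left-hand side of (1.4) plus $kJ(u-y)$, with $\sigma,\beta$ as in (1.3). This map is monotone, bounded and coercive. Its values are convex, and nonempty by measurable selection.

Its graph is closed for strong convergence in $X$ and weak convergence in $X'$. Indeed, the inequalities in (2.1), integrated over sets of finite measure, pass to the limit. Such a map is maximal monotone, and a coercive maximal monotone operator on a reflexive space is onto [2]. ∎

We use the following results of Dal Maso and Murat [12, Sections 5 and 6].

**Theorem 2.3.** *(i) For $\mu\in\mathcal M_0$ we have $0\le w\le C(\Omega,m)$, and the functions $\varphi w$, $\varphi\in C_0^\infty(\Omega;\mathbb R^N)$, are dense in $X$.*

*(ii) Every sequence in $\mathcal M_0$ has a subsequence which $\gamma$-converges to an element of $\mathcal M_0$.*

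*(iii) If $\mu_s$ $\gamma$-converges to $\mu$, then $Dw_s\to Dw$ in $L^r(\Omega)$ for every $r<m$.*

Assume from now on that $\mu_s$ $\gamma$-converges to $\mu$, and put
$$W_s=J(Dw_s),\qquad H_s=\{|Dw_s-Dw|>1\},\qquad\omega_s=|Dw_s|^m1_{H_s}dx+w_s^m\mu_s .$$

**Lemma 2.4.** *(i) We have $|H_s|\to0$, $Dw_s1_{\Omega\setminus H_s}\to Dw$ in $L^m$, and $\int\varphi\,d\omega_s\to\int\varphi\,d\omega$ for all $\varphi\in C(\overline\Omega)$.*

*(ii) If $\|z_s\|_{X_s}\le M$ and $z_s\rightharpoonup z$ in $V$, then $z\in X$ and $\|z\|_X\le CM$.*

**Proof.** The first two assertions in (i) follow from Theorem 2.3(iii) and dominated convergence. Moreover $W_s\rightharpoonup J(Dw)$ in $L^{m'}$. Testing the equations for $w_s$ and $w$ with $\varphi w_s$ and $\varphi w$, where $\varphi\in C^\infty(\mathbb R^n)$, we get
$$\int\varphi|Dw_s|^mdx+\int\varphi w_s^md\mu_s\to\int\varphi|Dw|^mdx+\int\varphi\,d\omega .\tag{2.2}$$
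This gives the third assertion.

For (ii) we may assume $N=1$. If $y_s,y$ solve (1.2), then
$$\|f\|_{X_s'}^{m'}=\langle f,y_s\rangle\to\langle f,y\rangle=\|f\|_{X'}^{m'}.$$
Hence $|\langle f,z\rangle|\le M\|f\|_{X'}$ for all $f\in V'$. The conclusion follows from the Hahn–Banach theorem and the reflexivity of $X$. ∎

We also need the decomposition lemma of Fonseca, Müller and Pedregal [16, Lemma 1.2].

**Lemma 2.5.** *Let $B$ be a ball and let $z_s$ be bounded in $W^{1,m}(B;\mathbb R^N)$. Along a subsequence there are $y_s\in W^{1,m}(B;\mathbb R^N)$ such that $|\{y_s\ne z_s\}|\to0$ and $|Dy_s|^m$ is equi-integrable.*

## 3. Proof of the Convergence Theorem

*Existence of $\beta$.* Put $\ell(z)=\langle f,z\rangle-\int\sigma\cdot Dz\,dx$. Test (1.5) with $\varphi w_s$, where $\varphi\in C_0^\infty(\Omega;\mathbb R^N)$. Lemma 2.4(i) gives
$$\ell(\varphi w)=\lim_{s}\Big(\int_{H_s}\sigma_s\cdot(\varphi\otimes Dw_s)\,dx+\int\beta_s\cdot\varphi w_s\,d\hat\mu_s\Big).$$
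By Hölder's inequality,
$$|\ell(\varphi w)|\le C\lim_s\Big(\int|\varphi|^md\omega_s\Big)^{1/m}=C\|\varphi w\|_{L^m(\hat\mu)} .$$
The functions $\varphi w$ are dense in $X$. They are also dense in $L^m(\hat\mu)$, because $\omega$ is finite. The Riesz representation theorem therefore gives a unique $\beta$ satisfying (1.4).

*Proof of (a).* Fix a ball $B\Subset\Omega$ and apply Lemma 2.5 to $z_s-z$. The resulting $y_s$ tend to zero in measure. Truncate their components at levels tending to zero slowly enough. We obtain functions, still called $y_s$, with the two properties of Lemma 2.5 and with $\|y_s\|_\infty\to0$.

For $\varphi\in C_0^\infty(B)$, the functions $\varphi w_sy_s$ belong to $X_s$ and tend to zero weakly in $V$. By (1.5),
$$\int\varphi w_s\,\sigma_s\cdot Dy_s\,dx=\langle f_s,\varphi w_sy_s\rangle-\int\sigma_s\cdot\big(y_s\otimes D(\varphi w_s)\big)dx-\int\beta_s\cdot y_s\,\varphi w_s\,d\hat\mu_s\to0 .$$
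By Hölder's inequality $\sigma_s\cdot Dy_s$ is equi-integrable, so we may assume that it converges weakly in $L^1(B)$ to some $\chi$. Since $w_s$ is uniformly bounded and converges in measure, $\int\varphi w\chi\,dx=0$. Thus $\chi=0$ a.e. in $B\cap G$.

Outside sets of vanishing measure, $\sigma_s\cdot Dz_s=\sigma_s\cdot Dz+\sigma_s\cdot Dy_s$ in $B$. So the regular limit in $B$ is $\sigma\cdot Dz+\chi$, which proves (a).

*Proof of (b).* Let $\varphi\in C_0^\infty(U)$. By Lemma 2.4(ii), $\varphi z\in X$. Testing (1.5) with $\varphi z_s$ and (1.4) with $\varphi z$, we obtain
$$\int\varphi\,\sigma_s\cdot Dz_s\,dx+\int\varphi\,\beta_s\cdot z_s\,d\hat\mu_s\to\int\varphi\,\sigma\cdot Dz\,dx+\int\varphi\,\beta\cdot z\,d\hat\mu .$$
If $\phi$ is the regular limit, the defect is therefore $\beta\cdot z\,\hat\mu+(\sigma\cdot Dz-\phi)\,dx$. By (a), the last term vanishes on $G$. ∎

For $t\in\mathbb R^N$, the pairs $(t\otimes W_s,\,t\,w_s^{m-1})$ form a sequence of fluxes, with $f_s=t$ and $\beta=t\,w^{m-1}$. We use them in the next lemma.

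**Lemma 3.1.** *In the setting of Theorem 1.1(b), let $\Lambda$ be the defect of $|Dz_s|^mdx+|z_s|^m\hat\mu_s$, and let $\Lambda'$ be the defect of $|\sigma_s|^{m'}dx+|\beta_s|^{m'}\hat\mu_s$. Then $\Lambda\ge|z|^m\hat\mu$ in $U$ and $\Lambda'\ge|\beta|^{m'}\hat\mu$ in $\Omega$.*

**Proof.** By Lemma 2.4, the defect of $|Dw_s|^mdx+w_s^m\mu_s$ is $\omega$. Apply Young's inequality and Theorem 1.1(b), first to the fluxes above paired with $z_s$, and then to $(\sigma_s,\beta_s)$ paired with $tw_s$. This gives, in $U\cap G$ and in $G$ respectively,
$$\tfrac1m\Lambda\ge\big(w^{m-1}t\cdot z-\tfrac1{m'}|t|^{m'}w^m\big)\hat\mu,\qquad\tfrac1{m'}\Lambda'\ge\big(w\,t\cdot\beta-\tfrac1m|t|^mw^m\big)\hat\mu .$$
Pass to densities with respect to $\hat\mu$ and take the supremum over $t\in\mathbb Q^N$. ∎

## 4. Construction and properties of test functions

The first family of test functions does not involve the holes. For $N=1$ the compactness of G-convergence is proved in [7].

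**Lemma 4.1.** *A subsequence of $a_s$ G-converges to an operator $a$ satisfying A.1 and A.2. Along it there are countably many sequences $(v_s^k,\tau_s^k)\rightharpoonup(v^k,\tau^k)$, as in the definition of G-convergence, such that for a.e. $x$ the set $\{Dv^k(x)\}_k$ is dense and $a(x,\cdot)=\{(Dv^k(x),\tau^k(x))\}_k^\#$. G-limits are unique. If $a_s=a^0$ outside sets of vanishing measure, then $a_s$ G-converges to $a^0$.*

**Proof.** Let $\mathcal A_s=\{(v,-\operatorname{div}\tau):v\in V,\ \tau\in a_s(x,Dv)\}$. In the separable space $L^m\times V'$, a subsequence of these sets converges in the sense of Kuratowski to a set $\mathcal A$. By (1.1), if $(v_s,f_s)\in\mathcal A_s$ converges in this space, then $v_s$ converges weakly in $V$. Hence $\mathcal A\subset V\times V'$ is monotone and satisfies $\langle f,v\rangle\ge\nu_2\|f\|_{V'}^{m'}-\|h\|_1$.

Let $(v,f)$ be monotonically related to $\mathcal A$. By Lemma 2.2 there are $v_s$, bounded in $V$, with $(v_s,f-J(v_s-v))\in\mathcal A_s$. A weak cluster point $\bar v$ satisfies $(\bar v,f-J(\bar v-v))\in\mathcal A$. Hence $-\int|\bar v-v|^mdx\ge0$, and so $(v,f)\in\mathcal A$. Thus $\mathcal A$ is maximal monotone. Its inverse is coercive, so the domain of $\mathcal A$ is all of $V$.

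Choose countably many $v^k\in V$ so that, for each rational matrix $\xi$ and each $U\Subset\Omega$, one of them equals $\xi x$ in $U$. Choose pairs $(v_s^k,-\operatorname{div}\tau_s^k)\in\mathcal A_s$ converging to a point of $\mathcal A$ with first component $v^k$. By a diagonal argument, $\tau_s^k\rightharpoonup\tau^k$ for all $k$.

Apply Theorem 1.1(a) with $\mu_s=0$, for which $G=\Omega$ up to a null set. It shows that the pairs $(Dv^k(x),\tau^k(x))$ form a monotone set for a.e. $x$. They satisfy (1.1), by Theorem 1.1(a) and weak lower semicontinuity. Define $a$ by the formula in the statement. Its graph is Borel, and Lemma 2.1 gives A.1 and A.2.

In the same way, the limit of any sequence as in the definition of G-convergence is monotonically related to all these pairs. So $a_s$ G-converges to $a$. Any other G-limit contains the pairs, and hence equals $a$.

The last assertion follows from Theorem 1.1(a) with $\mu_s=0$ and from (2.1) for $a^0$. ∎

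We call $(z_s,\sigma_s,\beta_s)$ a *sequence of local solutions in $U$* if:

- $(\sigma_s,\beta_s)$ is a sequence of fluxes;
- $z_s\rightharpoonup z$ in $W^{1,m}(\Omega;\mathbb R^N)$, and $z_s$ is admissible in $U$;
- $\sigma_s\in a_s(x,Dz_s+Dg_s)$ a.e. and $\beta_s\in b_s(x,z_s)$ $\hat\mu_s$-a.e., where $g_s$ converges strongly in $W^{1,m}$.

Its *limit* is the pair $(z,\beta)$, with $\beta$ given by Theorem 1.1.

**Lemma 4.2.** *If $(z,\beta)$ and $(\bar z,\bar\beta)$ are limits of two sequences of local solutions in $U$, then $(\beta-\bar\beta)\cdot(z-\bar z)\ge0$ $\hat\mu$-a.e. in $U$. If $g_s=0$, then also $\beta\cdot z\ge\nu_1|z|^m+\nu_2|\beta|^{m'}$ $\hat\mu$-a.e. in $U$.*

**Proof.** By monotonicity, $(\beta_s-\bar\beta_s)\cdot(z_s-\bar z_s)\ge0$ and
$$(\sigma_s-\bar\sigma_s)\cdot D(z_s-\bar z_s)\ge-(\sigma_s-\bar\sigma_s)\cdot D(g_s-\bar g_s).$$
The right-hand side is equi-integrable, so the corresponding defect is nonnegative. Theorem 1.1(b), applied to the differences, gives the first assertion.

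Similarly, (1.1) for $a_s$ and $b_s$ gives $\beta\cdot z\,\hat\mu\ge\nu_1\Lambda+\nu_2\Lambda'$ on $U\cap G$. Now apply Lemma 3.1. ∎

**Lemma 4.3.** *Along a subsequence there are countably many sequences of solutions of $P(a_s,b_s,\mu_s)$, with $g=0$ and right-hand sides converging strongly in $V'$, whose limits $(u^k,\beta^k)$ have the following property: for $\hat\mu$-a.e. $x$, the set $\{u^k(x)\}_k$ is dense in $\mathbb R^N$.*

**Proof.** For $t\in\mathbb Q^N$ and $j\in\mathbb N$, let $u_s$ solve the problem with $g=0$ and right-hand side $-jJ(u_s-tw_s)$. Testing with $u_s-tw_s$ gives
$$\|u_s\|_{X_s}^m+j\int|u_s-tw_s|^mdx\le C(t),$$
with $C(t)$ independent of $s$ and $j$. By a diagonal argument all these solutions and their fluxes converge weakly. Their right-hand sides then converge strongly in $L^{m'}$.

Call the limits $u^{t,j}$. By Lemma 2.4(ii) they are bounded in $X$ for fixed $t$, and $u^{t,j}\to tw$ in $L^m(\Omega)$ as $j\to\infty$. Hence $|u^{t,j}-tw|$ tends to zero weakly in $W_0^{1,m}(\Omega)\cap L^m(\mu)$. Since $w^{m-1}\in L^{m'}(\mu)$,
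$$\int|u^{t,j}-tw|\,w^{m-1}d\mu\to0 .$$
A subsequence of $u^{t,j}$ therefore converges to $tw$ $\hat\mu$-a.e. As $w>0$ in $G$, the lemma follows. ∎

## 5. Construction of the limit boundary value problem

**Proof of Theorem 1.2.** Take a subsequence for which Theorem 2.3(ii) and Lemmas 4.1 and 4.3 hold. Define
$$b(x,\cdot)=\{(u^k(x),\beta^k(x))\}_k^\#.\tag{5.1}$$
By Lemmas 4.2 and 2.1 this is a $\mu$-graph.

Let $(u_s,\sigma_s,\beta_s)$ be solutions as in the definition of convergence. By Lemma 2.2, $(u_s-g_s,\sigma_s,\beta_s)$ is a sequence of local solutions in $\Omega$. Lemma 2.4 gives $u-g\in X$, and Theorem 1.1 gives $\beta$ and (1.4). By Lemma 4.2, $(u-g,\beta)$ is monotonically related to every $(u^k,\beta^k)$. Hence $\beta\in b(x,u-g)$ $\hat\mu$-a.e.

Since $X_s\subset V$, the pairs $(\sigma_s-\tau_s^k,\beta_s)$ form a sequence of fluxes. Theorem 1.1(a), with $z_s=u_s-v_s^k$, gives
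$$(\sigma-\tau^k)\cdot(Du-Dv^k)\ge0\quad\text{a.e. in }G .$$
Thus $\sigma\in a(x,Du)$ a.e. in $G$. Outside $G$ we replace $\sigma$ by any measurable selection of $a(x,Du)$. This proves the convergence.

If the problems also converge to $P(a,b',\mu)$, then $\beta^k\in b'(x,u^k)$ for all $k$. So $b'=b$ by Lemma 2.1. This completes the proof of (i).

For (ii), let $u_s$ solve $P(a_s,b_s,\mu_s)$ with right-hand side $f_s=f-J(u_s-u)$ and datum $g$. Every weak cluster point $\bar u$ solves the limit problem with right-hand side $f-J(\bar u-u)$. Subtract the identities (1.4) for $\bar u$ and $u$, and test with $\bar u-u$. Monotonicity gives $\int|\bar u-u|^mdx\le0$. Hence $u_s\rightharpoonup u$, and $f_s-f\to0$ in $L^{m'}$. ∎

The limit has the following local property.

**Lemma 5.1.** *Let $P(a_s,b_s,\mu_s)$ converge to $P(a,b,\mu)$. If $(z,\beta)$ is the limit, along a subsequence, of local solutions in $U$, then $\beta\in b(x,z)$ $\hat\mu$-a.e. in $U$.*

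**Proof.** Apply Lemma 4.3 to that subsequence. By uniqueness, $b$ is given by (5.1). The conclusion follows from Lemma 4.2. ∎

## 6. Capacitary formula for the additional term

In this section $K=K(x_0,r)$, and the symbols $O$, $o$ refer to $r\to0$.

**Lemma 6.1.** *For $\lambda$-a.e. $x_0$ and all $M,\varepsilon>0$,*
$$\sup\Big\{\omega(K\cap\{|v|>\varepsilon\}):v\in W_0^{1,m}(\Omega_0;\mathbb R^N),\ \int|Dv|^mdx\le M\lambda(K)\Big\}=o(\lambda(K)).$$

**Proof.** Suppose not. Then there are $M,\varepsilon$ and a set $S\Subset\Omega$, of outer $\lambda$-measure $2\alpha>0$, with the following property. Each point of $S$ is the centre of arbitrarily small cubes $K$ for which some $v$ as above satisfies $\omega(K\cap\{|v|>\varepsilon\})>\varepsilon\lambda(K)$.

Recall that $\lambda$ is nonatomic. For each $j$, the Vitali–Besicovitch theorem gives finitely many disjoint such cubes $K_i$, contained in a fixed compact subset of $\Omega$, with $\lambda(K_i)<1/j$ and $\sum\lambda(K_i)\ge\alpha$. Let $v_i$ be the corresponding functions and put $z_j=\max_i|v_i|$. Then $\int|Dz_j|^mdx\le M\sum\lambda(K_i)\le C$.

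Choose $l>m$ with $W_0^{1,m}(\Omega_0)\subset L^l(\Omega_0)$. Then
$$\int z_j^l\,dx\le C\sum_i\lambda(K_i)^{l/m}\to0 .$$
So $w\min(z_j,1)$ tends to zero weakly in $W_0^{1,m}(\Omega)\cap L^m(\mu)$. Pairing with $w^{m-1}$ gives $\int\min(z_j,1)\,d\omega\to0$. This contradicts $\omega(\{z_j>\varepsilon\})\ge\varepsilon\alpha$. ∎

**Proof of Theorem 1.3.** We first prove that (i) implies (ii).

*Choice of the point.* Fix a rational $\delta>0$. Put $\theta(t)=(1-t/\delta)^+$, $\eta=1-\theta(w)$, and $\pi=\eta^m\hat\mu\le\delta^{-m}\omega$. Let $\tau_t$ be the selections in (2.1). By the Besicovitch differentiation theorem, for $\lambda$-a.e. $x_0\in\{w>\delta\}$ and all $t\in\mathbb Q^N$,
$$|K|+\int_K|Dw|^mdx+\omega(K)=O(\lambda(K)),\qquad\frac{\pi(K)}{\lambda(K)}\to\rho(x_0),\tag{6.1}$$
$$\int_{K\cap\{w<\delta\}}|Dw|^mdx+\pi(K\cap\{w<\delta\})+\int_K|\tau_t-\tau_t(x_0)|\,d\pi=o(\lambda(K)).\tag{6.2}$$
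We may also assume that Lemma 6.1 holds at $x_0$, and that $x_0$ is a Lebesgue point of $w$, since q.e. point is one. It is enough to prove (1.6) at such points. Fix $q$.

*Energy estimate.* Extend $\theta(w_s)|_K$ and $\theta(w)|_K$, by reflection and cut-off, to functions $\zeta_s$ and $\zeta$ supported in $K'=K(x_0,2r)$. Extensions and original functions agree q.e. on $K$. The $m$-energy of the extension of a function $\psi$ is at most $C\int_K(|D\psi|^m+r^{-m}|\psi|^m)dx$.

For small $r$, $\theta(w)$ vanishes on at least half of $K$. Poincaré's inequality and (6.2) give
$$\int_Kr^{-m}\theta(w)^mdx+\int|D\zeta|^mdx=o(\lambda(K)).\tag{6.3}$$
By (2.2), (6.1) and (6.3), $\limsup_s\int|D\zeta_s|^mdx=O(\lambda(K))$.

Let $(v_s,\sigma_s)$ be a potential for $F_s=K\setminus\Omega_s$, with total flux $C_s(r)$. Since $\zeta_s=1$ q.e. on $F_s$, we can test with $v_s-q\zeta_s$:
$$\int_{\Omega_0}\sigma_s\cdot Dv_s\,dx=\int_{K'}\sigma_s\cdot(q\otimes D\zeta_s)\,dx .$$
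Use A.3 in $\Omega_0$, (1.1) in $K'$, and Young's inequality. Since $|K'|=O(\lambda(K))$, we obtain
$$\limsup_s\Big(\int_{\Omega_0}|Dv_s|^mdx+\int_{K'}|\sigma_s|^{m'}dx+|C_s(r)|\Big)=O(\lambda(K)).\tag{6.4}$$

*Passage to the limit in $s$.* For each $r$ take a subsequence realizing the upper limit in (1.6), along which $v_s\rightharpoonup v$, $\sigma_s\rightharpoonup\sigma$ and $C_s(r)\to C(r)$. By (6.4), it suffices to show that every cluster point $\bar C$ of $C(r)/\lambda(K)$ belongs to $c(x_0,q)$.

We have $\operatorname{div}\sigma_s=0$ in $\Omega_s$. So $(v_s-q,\sigma_s,0)$ is a sequence of local solutions in the interior of $K$, with $f_s=0$. Let $\beta$ be given by Theorem 1.1. Since $\lambda(\partial K)=0$, Lemmas 5.1 and 3.1 and (6.4) yield
$$\beta\in b(x,v-q)\quad\hat\mu\text{-a.e. in }K,\qquad\int_K|\beta|^{m'}d\hat\mu=O(\lambda(K)).\tag{6.5}$$
Moreover $\operatorname{div}\sigma=0$ in $\Omega_0\setminus K$. Testing (1.4) with $\varphi w$, where $\varphi\in C_0^\infty(\Omega\setminus K;\mathbb R^N)$, shows that $\beta=0$ outside $K$.

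Let $\phi\in C_0^\infty(\Omega)$ equal $1$ on $K$. The function $\phi-\phi\eta-\zeta$ vanishes q.e. on $K$, and constant vector multiples of $\phi\eta$ belong to $X$. Therefore, by (1.4), (6.3) and (6.4),
$$C(r)=\int\sigma D\phi\,dx=\int\sigma D(\phi\eta)\,dx+\int\sigma D\zeta\,dx=-\int_K\beta\eta\,d\hat\mu+o(\lambda(K)).\tag{6.6}$$

*Passage to the limit in $r$.* If $\rho(x_0)=0$, then (6.1), (6.5), (6.6) and Hölder's inequality give $\bar C=0$.

Let $\rho(x_0)>0$. Fix $t\in\mathbb Q^N$ and $0<\varepsilon<1$, and put
$$B=K\cap\big(\{w<\delta\}\cup\{|v|>\varepsilon\}\cup\{|\tau_t-\tau_t(x_0)|>\varepsilon\}\big).$$
By (6.2), (6.4) and Lemma 6.1, $\pi(B)=o(\lambda(K))$. Hölder's inequality then gives $\int_B|\beta|\eta\,d\hat\mu=o(\lambda(K))$. Since $\eta=1$ on $K\setminus B$,
$$C(r)=-\int_{K\setminus B}\beta\,d\pi+o(\lambda(K)).$$
On $K\setminus B$, (6.5) shows that $\beta$ is bounded in terms of $q$ and that
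$$0\le(\beta-\tau_t)\cdot(v-q-t)\le(\beta-\tau_t(x_0))\cdot(-q-t)+C\varepsilon .$$
Integrate with respect to $\pi$, divide by $\lambda(K)$, and let $r\to0$ and then $\varepsilon\to0$. We get
$$\big(-\bar C-\rho(x_0)\tau_t(x_0)\big)\cdot(-q-t)\ge0\qquad\forall t\in\mathbb Q^N .$$
By (2.1), $\bar C\in c(x_0,q)$. This proves (ii).

Clearly (ii) implies (iii). Assume (iii). By Theorem 1.2, every subsequence has a further subsequence converging to some $P(a,b',\mu)$, and (ii) holds for $b'$ along it. Hence, for $\hat\mu$-a.e. $x$, the compact sets $b(x,-q)$ and $b'(x,-q)$ meet for a dense set of $q$. Lemma 2.1 gives $b'=b$, and (i) follows. ∎

**Proof of Corollary 1.4.** Take any subsequence converging to some $P(a,b,\mu)$. We first show that $G=\Omega$ q.e. and $\mu\le CA\,dx$.

Fix an open set $U\Subset\Omega$ and cover $\overline U$ by the cubes $K_i=K(x_i,r_s)$ of a grid. By (1.7), the Sobolev inequality and a cut-off, for large $s$ there are functions $0\le\psi_i\le1$, supported in $K(x_i,2r_s)$ and equal to $1$ on $K_i\setminus\Omega_s$, with
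$$\int\big(|D\psi_i|^m+r_s^{-m}\psi_i^m\big)dx\le CAr_s^n .$$
Let $z_s=(1-\max_i\psi_i)e$, where $e\in\mathbb R^N$ is a unit vector. Then $z_s$ is admissible in $U$ and converges weakly to $e$. Every weak\* limit of $|Dz_s|^mdx$ is at most $CA\,dx$. Lemma 2.4(ii) shows that $U\subset G$ q.e., and Lemma 3.1 shows that $\hat\mu\le CA\,dx$ in $U$.

Thus $X=V$, $\mu=\rho\,dx$, and Theorem 1.3 applies with $\lambda=dx$. For a.e. $x$, the maximal monotone graph $q\mapsto-\rho(x)b(x,-q)$ meets $c(x,\cdot)$ over a dense set of $q$. If $c(x,\cdot)$ is maximal monotone, the two coincide by Lemma 2.1. If $c(x,\cdot)$ is continuous, then it is monotone by density, hence maximal monotone, and the same conclusion holds. So $P(a,b,\mu)$ is the problem in the statement. ∎

## 7. Construction of operators with a prescribed limit

The Lipschitz case of Theorem 1.5 uses a simple lamination.

**Lemma 7.1.** *Let $U$ be a bounded open set, $\Gamma\in L^2(U;\mathbb R^n)$, and $\varepsilon>0$. There are $y\in W_0^{1,2}(U)$ and a Borel function $\kappa:U\to\{-1,1\}$ such that $\|y\|_\infty+\|Dy-\kappa\Gamma\|_2<\varepsilon$.*

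**Proof.** By approximation we may assume that $\Gamma$ equals a constant $\Gamma_i\ne0$ on each of finitely many disjoint cubes $Q_i\subset U$ and vanishes elsewhere. On $Q_i$ take
$$y=\min\{\operatorname{dist}(\Gamma_i\cdot x,\delta\mathbb Z),\ |\Gamma_i|\operatorname{dist}(x,\partial Q_i)\},$$
and take $y=0$ elsewhere. Then $|Dy|\le|\Gamma_i|$ in $Q_i$, and $Dy=\pm\Gamma_i$ outside a boundary layer whose measure tends to zero with $\delta$. ∎

**Proof of Theorem 1.5.** If $\omega=0$, take $a=J$ (or $a_s=a^0$ for the last assertion). Assume $\omega\ne0$.

*The sets $H_s$.* Pass to a subsequence such that $\sum|H_s|<\varepsilon$ and the integral of $|Dw_s|^m$ over $\bigcup_{j>s}H_j$ tends to zero. Replace $H_s$ by
$$\big(H_s\cap\Omega_s\cap\{Dw_s\ne0\}\big)\setminus\bigcup_{j>s}H_j .$$
The new sets are disjoint, and Lemma 2.4(i) still holds for them, with $\omega_s=|Dw_s|^m1_{H_s}dx$.

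The measures $\omega_s$ are absolutely continuous. By Brenier's theorem and the continuity of the Wasserstein distance under weak convergence on a compact set [18, Theorems 2.12 and 7.12], there are Borel maps $T_s:H_s\to G$ which push $\omega_s/\omega_s(\Omega)$ forward to $\omega/\omega(\Omega)$ and satisfy $\int|T_sx-x|^2d\omega_s\to0$. Consequently, for bounded Borel $\tau$ and $\chi\in C_0^\infty(\Omega;\mathbb R^N)$,
$$\limsup_s\|\tau\circ T_s-\chi\|_{L^{m'}(\omega_s)}\le\|\tau-\chi\|_{L^{m'}(\omega)}.\tag{7.1}$$

*The operator.* Put $\tilde b(y,t)=w(y)^{1-m}b(y,w(y)t)$. This is again a $\mu$-graph. Fix $t\in\mathbb Q^N$ and a bounded Borel selection $\tau(y)\in\tilde b(y,t)$, and write $\tau_s=\tau\circ T_s$. We define $a$ on each $H_s$, independently of $t$ and $\tau$, so that
$$a(x,t\otimes Dw_s+R_s)=\tau_s\otimes W_s\quad\text{a.e. in }H_s\tag{7.2}$$
for suitable remainders $R_s$. Outside $\bigcup H_s$ we set $a=J$. On $H_s$ write $d=|Dw_s|$ and $e=Dw_s/d$.

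For general $m$, let $B_s(y,\cdot)$ be the graph
$$\{(\bar t+s^{-1}J^{-1}(\bar\tau),\bar\tau):\bar\tau\in\tilde b(y,\bar t)\}.$$
It is the inverse of the maximal monotone graph $\tilde b^{-1}+s^{-1}J^{-1}$. It satisfies (1.1) with $h=0$ and constants independent of $s$, and it is single-valued because $J^{-1}$ is strictly monotone. Hence it is continuous. Write $\xi=d\,\xi_2\otimes e+\xi'$, with $\xi_2\in\mathbb R^N$ and $\xi'e=0$, and define
$$a(x,\xi)=d^{m-1}B_s(T_sx,\xi_2)\otimes e+J(\xi').$$
This function is monotone and satisfies (i). Relation (7.2) holds with $R_s=s^{-1}J^{-1}(\tau_s)\otimes Dw_s$, which tends to zero in $L^m(H_s)$.

For $m=2$ and $n\ge2$ we use a different definition. By Lemma 7.1 there are a Borel unit field $e'\perp e$ on $H_s$ and functions $y_s\in W_0^{1,2}(\Omega_s)$ with
$$\|y_s\|_\infty+\|Dy_s-d\,e'1_{H_s}\|_2\to0 .\tag{7.3}$$
Write $\xi=d(\xi_1\otimes e'+\xi_2\otimes e)+\xi''$, with $\xi''e=\xi''e'=0$. Let $Q=(I+\tilde b(T_sx,\cdot))^{-1}$, a $1$-Lipschitz map with $Q(0)=0$. Define
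$$a(x,\xi)=d\big[(Q\xi_1-\xi_2)\otimes e'+(\xi_1+\xi_2-2Q\xi_1)\otimes e\big]+\xi''.$$
This function is Lipschitz in $\xi$, with an absolute constant. Denoting differences between two values of $\xi$ by $\Delta$, we have
$$\Delta a\cdot\Delta\xi=d^2\big[\Delta(Q\xi_1)\cdot\Delta(\xi_1-Q\xi_1)+|\Delta(\xi_2-Q\xi_1)|^2\big]+|\Delta\xi''|^2 .$$
Since $\xi_1-Q\xi_1\in\tilde b(T_sx,Q\xi_1)$, this shows that $a$ is monotone. Comparison with $\xi=0$ gives (i). Taking $\xi_1=t+\tau_s$, $\xi_2=t$ and $\xi''=0$, we obtain (7.2) with $R_s=(t+\tau_s)\otimes d\,e'$.

*Identification of the limit.* Along any subsequence, let $(u_s,\sigma_s)$ be solutions with $g=0$ and strongly converging right-hand sides, with limit $(u,\beta)$. By (5.1) and Lemma 2.1, it suffices to prove that $\beta\in b(x,u)$ $\hat\mu$-a.e.

Let $\varphi\in C_0^\infty(\Omega)$ with $0\le\varphi\le1$. We claim that
$$\int_{H_s}\varphi\,(\sigma_s-\tau_s\otimes W_s)\cdot R_s\,dx\to0.\tag{7.4}$$
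For the first definition of $a$ this is clear. For the second, $(\tau_s\otimes W_s)\cdot R_s=0$. By (7.1) and (7.3), the integral differs from
$$\int\varphi\,\sigma_s\cdot\big((t+\chi)\otimes Dy_s\big)dx$$
by at most $C\|\tau-\chi\|_{L^2(\omega)}+o(1)$, for any $\chi\in C_0^\infty(\Omega;\mathbb R^N)$. The last integral tends to zero, as we see by testing the equation with $\varphi(t+\chi)y_s$. Since $\chi$ is arbitrary, (7.4) follows.

Let $\Theta_\chi$ be the defect of $(\sigma_s-\chi\otimes W_s)\cdot D(u_s-tw_s)\,dx$, computed with sets $E_s\supset H_s$. Apply Theorem 1.1(b) to $\sigma_s$ and to the fluxes introduced before Lemma 3.1. Since $\chi$ is continuous, we get
$$\Theta_\chi=(\beta-w^{m-1}\chi)\cdot(u-tw)\,\hat\mu\quad\text{on }G .$$

We now bound $\int\varphi\,d\Theta_\chi$ from below. On $E_s\setminus H_s$ we have $\sigma_s\cdot Du_s\ge0$, and $Dw_s$ tends to zero in $L^m$. So the contribution of this set is at least $-o(1)$. On $H_s$ we use the monotonicity of $a$, (7.2) and (7.4), and then replace $\tau_s$ by $\chi$ using (7.1). The result is
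$$\int\varphi\,d\Theta_\chi\ge-C\|\tau-\chi\|_{L^{m'}(\omega)},$$
with $C$ independent of $\varphi$ and $\chi$. This bounds the mass of the negative part of $\Theta_\chi$. Letting $\chi\to\tau$ in $L^{m'}(\omega)$, we obtain
$$(\beta-w^{m-1}\tau)\cdot(u-tw)\ge0\quad\hat\mu\text{-a.e.}$$
Here $w^{m-1}\tau\in b(x,tw)$, and $t\in\mathbb Q^N$ is arbitrary. By Lemma 2.1, $\beta\in b(x,u)$. This proves (iii).

Finally, let $a_s=a$ on $H_s$ and $a_s=a^0$ elsewhere. By Lemma 4.1, $a_s$ G-converges to $a^0$. The identification above is unchanged, except that $\sigma_s\cdot Du_s\ge-h$ on $E_s\setminus H_s$, which is enough. Hence the limit problem is $P(a^0,b,\mu)$. ∎

## References

[1] Boccardo L., Murat F.: Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. *Nonlinear Anal.* **19** (1992), 581–597.

[2] Browder F.E.: Nonlinear maximal monotone operators in Banach space. *Math. Ann.* **175** (1968), 89–113.

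[3] Buttazzo G., Dal Maso G., Mosco U.: A derivation theorem for capacities with respect to a Radon measure. *J. Funct. Anal.* **71** (1987), 263–278.

[4] Calvo-Jurado C., Casado-Díaz J.: The limit of Dirichlet systems for variable monotone operators in general perforated domains. *J. Math. Pures Appl.* **81** (2002), 471–493.

[5] Casado-Díaz J.: Homogenization of Dirichlet problems for monotone operators in varying domains. *Proc. Roy. Soc. Edinburgh Sect. A* **127** (1997), 457–478.

[6] Casado-Díaz J., Garroni A.: Asymptotic behaviour of nonlinear elliptic systems on varying domains. *SIAM J. Math. Anal.* **31** (2000), 581–624.

[7] Chiadò Piat V., Dal Maso G., Defranceschi A.: G-convergence of monotone operators. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **7** (1990), 123–160.

[8] Cioranescu D., Murat F.: A strange term coming from nowhere. *Topics in the Mathematical Modelling of Composite Materials*, 45–93, Birkhäuser, Boston, 1997.

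[9] Conti S., Dolzmann G., Müller S.: The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$. *C. R. Math. Acad. Sci. Paris* **349** (2011), 175–178.

[10] Dal Maso G., Defranceschi A.: Limits of nonlinear Dirichlet problems in varying domains. *Manuscripta Math.* **61** (1988), 251–278.

[11] Dal Maso G., Garroni A., Skrypnik I.V.: A capacitary method for the asymptotic analysis of Dirichlet problems for monotone operators. *J. Anal. Math.* **71** (1997), 263–313.

[12] Dal Maso G., Murat F.: Asymptotic behaviour and correctors for Dirichlet problems in perforated domains with homogeneous monotone operators. *Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)* **24** (1997), 239–290.

[13] Dal Maso G., Murat F.: Asymptotic behaviour and correctors for linear Dirichlet problems with simultaneously varying operators and domains. *Ann. Inst. H. Poincaré Anal. Non Linéaire* **21** (2004), 445–486.

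[14] Dal Maso G., Skrypnik I.V.: A monotonicity approach to nonlinear Dirichlet problems in perforated domains. *Adv. Math. Sci. Appl.* **11** (2001), 721–751.

[15] Damlamian A., Meunier N.: The "strange term" in the periodic homogenization for multivalued Leray–Lions operators in perforated domains. *Ric. Mat.* **59** (2010), 281–312.

[16] Fonseca I., Müller S., Pedregal P.: Analysis of concentration and oscillation effects generated by gradients. *SIAM J. Math. Anal.* **29** (1998), 736–756.

[17] Heinonen J., Kilpeläinen T., Martio O.: Nonlinear Potential Theory of Degenerate Elliptic Equations. Clarendon Press, Oxford, 1993.

[18] Villani C.: Topics in Optimal Transportation. American Mathematical Society, Providence, 2003.
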